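\documentclass[11pt]{article}
\usepackage[width=16cm,top=3.2cm,bottom=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Lt}{\widetilde{L}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title{An elementary proof of the finite-dimensional model\\ for logarithmic flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bischoff's theorem that the derived moduli stack of flat connections on $\C^k$, with logarithmic poles along a weighted homogeneous free divisor and residue in a fixed adjoint orbit, has an explicit finite-dimensional model. Objects, morphisms and tangent complexes are all controlled by one operator, which is invertible away from the model because it is the sum of an invertible operator and a commuting nilpotent one. The proof uses power series and linear algebra, and needs neither Lie groupoid integration nor homological perturbation.
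\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a reduced polynomial on $\C^k$ which is homogeneous for some choice of positive weights, and suppose that its zero locus $D$ is a free divisor in the sense of Saito \cite{Saito}. Let $G$ be a connected complex reductive group. The logarithmic forms with values in its Lie algebra $\g$ make up a differential graded Lie algebra (dgla), whose Maurer--Cartan elements are the flat $G$-connections with logarithmic poles along $D$. Requiring the residue to be conjugate to a given $A\in\g$, and dividing by the gauge group $\GG$, leads to a derived stack $[\mathcal{M}_{D,\g}(A)/\GG]$ presented by infinite-dimensional data. In \cite{Bis23}, Bischoff constructs a finite-dimensional derived stack $[\mathcal{W}(A)/\Aut(S)]$, where $S$ is the semisimple part of $A$, and his main theorem is that a natural map
\[
q:[\mathcal{W}(A)/\Aut(S)]\to[\mathcal{M}_{D,\g}(A)/\GG]
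\]
is an equivalence. The aim of this paper is to prove that theorem by elementary means.

As in \cite{Bis23}, derived stacks are understood as equivariant bundles of curved dgla's \cite{BCHR}. We only need the following instance of this notion. The definition of equivalence is the one used in \cite{Bis23}.

\begin{definition}\label{def}
Let $(K,\delta)$ be a dgla, let $H$ be a group with Lie algebra $K^0$ acting by gauge transformations, and let $M\subseteq K^1$ be an invariant submanifold. The associated \emph{derived stack} is the equivariant bundle $M\times K^{\geq2}$, equipped with the bracket of $K$, the curvature section $F(x)=\delta x+\frac12[x,x]$ and the operators $\delta_x=\delta+[x,-]$. Its \emph{classical groupoid} is $H\ltimes F^{-1}(0)$. Its \emph{tangent complex} at $x\in F^{-1}(0)$ is the subcomplex
\[
\mathbb{T}_x=\big(K^0\to T_xM\to K^2\to K^3\to\cdots\big)
\]
of $(K,\delta_x)$, where we suppress an irrelevant sign in the first arrow. A morphism of derived stacks is an \emph{equivalence} if it induces an equivalence of classical groupoids, and a quasi-isomorphism of tangent complexes at every point of $F^{-1}(0)$.
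\end{definition}

The original proof has two parts. The equivalence of classical groupoids is deduced from \cite[Theorem 5.5]{Bis22}. That result is obtained by integrating the logarithmic tangent algebroid to a Lie groupoid, and then proving a Jordan--Chevalley decomposition and a linearization theorem for groupoid representations. (This theory covers a wider class of groupoids, about which we say nothing.) The tangent complexes are compared in \cite{Bis23} by splitting the dgla as a semidirect product, constructing a homotopy at a reference connection, and moving it to the other connections with the homological perturbation lemma. Both parts also use the Levi decomposition of $\Aut(S)$.

Our proof uses none of these tools. Let $E$ be the Euler vector field. The model is built from the kernel of the operator $L_S=L_E+\ad_S$, which is invertible on a complement to this kernel. In Lemma \ref{key} we observe that the same is true, on the same complement, of
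\[
T(x)=L_S(x)+N'x-xN,
\]
whenever the functions $N$ and $N'$ are killed by $L_S$ and are nilpotent at the origin. A power series argument (Lemma \ref{normal}) brings the single function $\iota_E\omega$ attached to a connection $\omega$ into the form $S+N$. The theorem then follows by contracting three things with $E$.
\begin{enumerate}
\item Contracting the \emph{flatness equation} shows that $T$ sends the connection form into the model. Hence the form was already there, and $q$ is essentially surjective.
\item Contracting the \emph{gauge equation} gives $T(g)=0$ for any gauge transformation $g$ between two points of the model. Hence $q$ is fully faithful.
\item Contracting the \emph{twisted differential} shows that $T$ is null-homotopic. Hence the complement is acyclic, and $dq$ is a quasi-isomorphism.
\end{enumerate}
Sections \ref{setup} and \ref{model} set up the two stacks and state the result as Theorem \ref{main}. The proof occupies Section \ref{proof}. No result of \cite{Bis22,Bis23} is assumed. Since the argument never uses that $G$ is connected or reductive, or that $D$ is free, we drop these hypotheses.

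\subsection*{Relation to earlier work}
The model, the operator $L_S$ and its eigenvector expansion are taken from \cite{Bis23}. So are the nilpotency of $N$, for which we give a different proof, and the use of the eigenspaces of $\ad_S$ to handle the residue condition. Lemma \ref{normal} is the Poincar\'e--Dulac--Levelt normal form of a Fuchsian system \cite{Gan,Lev}, with $E$ in place of $z\partial_z$. We prove it by the classical induction, followed by a version of the classical convergence argument \cite[Chapter 4]{CL}. In one variable, the normal forms and the gauge transformations between them are analysed in \cite{BV,KR,Boa}. For the Poincar\'e--Dulac method in several variables, see \cite[Section 6]{NY}. Contraction with the Euler field is a standard way of reducing a logarithmic de Rham complex to a single weight: see \cite{CNM}, and \cite{Bath,BS} for twists of rank one. What we add is the observation that, once the function $\iota_E\omega$ is normalized, every part of the theorem follows from Lemma \ref{key}.

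\section{Homogeneous divisors and logarithmic connections}\label{setup}

Let $E=\sum_i a_iz_i\partial_{z_i}$, with $a_i\in\mathbb{Z}_{>0}$, and write $t\cdot z$ for the $\C^*$-action that it generates. Let $D=f^{-1}(0)$, where $f$ is reduced and $E(f)=rf$ with $r>0$. Denote by $\Omega$ the space of global logarithmic forms. These are the forms $\theta/f$ such that $\theta$ is holomorphic on $\C^k$ and $df\wedge\theta=f\eta$ for some holomorphic $\eta$. We recall from \cite[\S1]{Saito} that $\Omega$ is closed under $\wedge$, $d$ and $\iota_E$, that $\Omega^0$ is the ring of entire functions, and that for a free divisor $\Omega$ is the space of sections of $\wedge^\bullet\Omega^1_{\C^k}(\log D)$. The logarithmic form $\alpha_0=\frac{df}{rf}$ is closed and satisfies $\iota_E\alpha_0=1$.

Give $z_i$ and $dz_i$ the weight $a_i$. Grouping the Taylor series of $\theta$ and $\eta$ by weight gives $df\wedge\theta_n=f\eta_n$. Thus every $\beta=\theta/f\in\Omega$ has an expansion
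\[
\beta=\sum_{n\geq-r}\beta_n,\qquad \beta_n=\theta_{n+r}/f\in\Omega,\qquad L_E\beta_n=n\beta_n,
\]
and the space $\Omega_n$ of logarithmic forms of weight $n$ is finite-dimensional. An entire power series stays entire when its coefficients are multiplied by bounded factors. Applying this to $\theta$ and $\eta$, we find that
\begin{equation}\label{bounded}
\sum_n c_n\beta_n\in\Omega\quad\text{for every bounded sequence }(c_n)\text{ in }\C.
\end{equation}

Let $G$ be a complex linear algebraic group with Lie algebra $\g$. Fix an embedding of $G$ as a closed subgroup of some $SL_m(\C)$, so that $G$ is Zariski closed in the space $\Mat_m$ of all matrices. The dgla of interest then sits inside an associative differential graded algebra:
\[
L=\Omega\otimes\g\ \subseteq\ \Lt=\Omega\otimes\Mat_m.
\]
A \emph{connection} is an element $\omega\in L^1$, and it is \emph{flat} if $d\omega+\frac12[\omega,\omega]=0$. The group $\GG$ of holomorphic maps $\C^k\to G$ acts on connections by $g\ast\omega=g\omega g^{-1}-(dg)g^{-1}$, and on $L^{\geq2}$ by conjugation. The \emph{Euler component} $B=\iota_E\omega\in L^0$ transforms as $g\ast B=gBg^{-1}-E(g)g^{-1}$. In other words,
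\begin{equation}\label{gauge}
g\ast B=C\quad\Longleftrightarrow\quad E(g)=gB-Cg.
\end{equation}

The \emph{residue} of $\omega$ is $\res(\omega)=(\iota_E\omega)(0)\in\g$. Since $E$ vanishes at the origin, a gauge transformation $g$ conjugates the residue by $g(0)$. Given $A\in\g$ with adjoint orbit $O_A$, we therefore have a $\GG$-invariant submanifold
\[
M(A)=\{\omega\in L^1\mid\res(\omega)\in O_A\}.
\]
The derived stack associated to $(L,d)$, $\GG$ and $M(A)$ is $[\mathcal{M}_{D,\g}(A)/\GG]$.

\section{The finite-dimensional model}\label{model}

Write $A=S+N_0$, with $S,N_0\in\g$ the commuting semisimple and nilpotent parts. We now recall the model of \cite{Bis23}, and check that it is well defined.

\subsection*{The dgla $L_0$}
The flat connection $\alpha_0S$ defines the differential $\delta_S=d+[\alpha_0S,-]$. Set
\[
L_S=[\iota_E,\delta_S]=L_E+\ad_S.
\]
This is a derivation of $\Lt$ which preserves $L$. It commutes with $\iota_E$ and $\delta_S$, because both square to zero. Let $\Lt_0$ and $\Lt_*$ be its kernel and image on $\Lt$, and let $L_0$ and $L_*$ be its kernel and image on $L$. All four spaces are preserved by $\iota_E$ and $\delta_S$. Moreover, $\Lt_0$ is a subalgebra, and $L_0=L\cap\Lt_0$ is a dgla with differential $\delta_S$. It is denoted $L_{D,\g,0}$ in \cite{Bis23}.

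\begin{lemma}\label{split}
The spaces $\Lt_0$ and $L_0$ are finite-dimensional. We have $\Lt=\Lt_0\oplus\Lt_*$ and $L=L_0\oplus L_*$, compatibly with weights, and $L_S$ is bijective on $\Lt_*$ and on $L_*$.
\end{lemma}
\begin{proof}
Let $V$ be $\Mat_m$ or $\g$, and let $V_\lambda$ be the eigenspaces of $\ad_S$ on $V$. Then $L_S$ acts on $\Omega_n\otimes V_\lambda$ by the scalar $n+\lambda$. This scalar vanishes for finitely many pairs $(n,\lambda)$, and the corresponding spaces span the kernel. Over the remaining pairs, $(n+\lambda)^{-1}$ is bounded. By \eqref{bounded}, $L_S$ is therefore bijective on the complementary space of elements whose expansion involves only the remaining pairs. In particular, this space is the image.
\end{proof}

\subsection*{The group $\Aut(S)$}
Let $\Aut(S)=\{g\in\GG\mid g\ast S=S\}$. By \eqref{gauge},
\begin{equation}\label{aut}
\Aut(S)=\GG\cap\Lt_0.
\end{equation}
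Hence $\Aut(S)$ is an algebraic group, cut out of the finite-dimensional algebra $\Lt_0^0$ by the conditions $g(z)\in G$. Its Lie algebra is contained in $L^0\cap\Lt_0=L_0^0$, and equality holds because $e^{u}\in\Aut(S)$ for all $u\in L^0_0$. Evaluating $L_S(g)=0$ at the origin shows that $g(0)$ lies in the centralizer $G_S$ of $S$.

\subsection*{The derived stack}
For $w\in L^1$ put $q(w)=\alpha_0S+w$. The curvature and the twisted differential of this connection are
\[
F_S(w)=\delta_Sw+\tfrac12[w,w],\qquad \delta_{S,w}=\delta_S+[w,-].
\]
Since $L_S$ commutes with $\iota_E$, and $E$ vanishes at the origin, we have
\begin{equation}\label{res}
\res\circ L_S=\ad_S\circ\res.
\end{equation}
So $\res$ sends $L_0^1$ to the Lie algebra $\g_S$ of $G_S$, and $X\mapsto\alpha_0X$ is a section of this map. Define
\[
W(A)=\{w\in L_0^1\mid \res(w)\text{ is $G_S$-conjugate to }N_0\}.
\]
Then $q(W(A))\subseteq M(A)$. An element $g\in\Aut(S)$ acts on $w\in L^1_0$ by sending it to
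\[
g\ast q(w)-\alpha_0S=gwg^{-1}-\delta_S(g)g^{-1}.
\]
The left side lies in $L$ and the right side in $\Lt_0$, so the result lies in $L_0^1$. Its residue is the conjugate of $\res(w)$ by $g(0)\in G_S$, so $W(A)$ is invariant.

The derived stack associated to $(L_0,\delta_S)$, $\Aut(S)$ and $W(A)$ is $[\mathcal{W}(A)/\Aut(S)]$. Together with the inclusions $L_0^{\geq2}\subseteq L^{\geq2}$ and $\Aut(S)\subseteq\GG$, the map $q$ defines a morphism of derived stacks.

\begin{theorem}[Bischoff \cite{Bis23}, for $D$ free and $G$ connected reductive]\label{main}
For every $A\in\g$, the morphism
\[
q:[\mathcal{W}(A)/\Aut(S)]\to[\mathcal{M}_{D,\g}(A)/\GG]
\]
is an equivalence of derived stacks.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove two lemmas, and then verify the two conditions of Definition \ref{def}.

\subsection*{The operator $T$}

\begin{lemma}\label{key}
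Let $N,N'\in L_0^0$ be such that $N(0)$ and $N'(0)$ are nilpotent, and define an operator on $\Lt$ by $T(x)=L_S(x)+N'x-xN$.
\begin{enumerate}
\item[(a)] If $T(x)\in\Lt_0$, then $x\in\Lt_0$.
\item[(b)] If $N=N'$, then $T=L_S+\ad_N$ restricts to a bijection of $L_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j\geq1$ we have $L_S(N^j)=0$, so $E(\tr N^j)=-\tr[S,N^j]=0$. Thus $\tr N^j$ is constant, and equal to $\tr N(0)^j=0$. It follows that $N^m=0$, and likewise $(N')^m=0$. The operator $\nu(x)=N'x-xN$ therefore satisfies $\nu^{2m}=0$.

Since the derivation $L_S$ kills $N$ and $N'$, it commutes with $\nu$. Hence $T$ preserves both summands of $\Lt=\Lt_0\oplus\Lt_*$. On the second it equals $L_S(1+L_S^{-1}\nu)$, which is bijective because $L_S^{-1}\nu$ is nilpotent. This gives (a). If $N=N'$, then $\nu$ preserves $L$, and the same argument gives (b).
\end{proof}

\subsection*{The Euler component}

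\begin{lemma}\label{normal}
Let $B\in L^0$ satisfy $B(0)=A$. Then there is $g\in\GG$ with $g(0)=1$ and $g\ast B\in L_0^0$.
\end{lemma}
\begin{proof}
We first construct $g$ as a formal series, correcting $B$ one weight at a time. The term of weight zero is $A$, which already lies in $L_0$. If $u\in L^0$ has weight $n\geq1$, and $B'\in L^0$ has constant term $A$, then
\[
e^u\ast B'=e^uB'e^{-u}-nu=B'-(L_S+\ad_{N_0})(u)+(\text{terms of weight}>n).
\]
The operator $L_S+\ad_{N_0}$ preserves weights, and is bijective on $L_*$ by Lemma \ref{key}(b). So $u$ can be chosen to cancel the $L_*$-component of the weight $n$ term of $B'$, leaving the lower terms unchanged. Doing this for $n=1,2,\dots$ produces $g^{(n)}=e^{u_n}\cdots e^{u_1}\in\GG$ such that the terms of $g^{(n)}\ast B$ of weight at most $n$ lie in $L_0$. The sequences $g^{(n)}$ and $g^{(n)}\ast B$ stabilize in each weight. By \eqref{gauge}, their formal limits $g=\sum g_n$ and $C=\sum C_n$ satisfy $E(g)=gB-Cg$, that is,
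\begin{equation}\label{rec}
ng_n=\sum_{j=0}^n\,(g_{n-j}B_j-C_jg_{n-j}).
\end{equation}
Every $C_n$ lies in the finite-dimensional space $L_0^0$, so $C$ is a polynomial and belongs to $L_0^0$.

Next we show that $g$ converges. Fix a compact subset of $\C^k$, and let $\|\cdot\|$ be the supremum of the operator norm over it. Since $B$ and $C$ are entire, $c=\sum_j(\|B_j\|+\|C_j\|)$ is finite, and \eqref{rec} gives
\[
n\|g_n\|\leq c\max_{j\leq n}\|g_j\|.
\]
For $n>c$ this forces $\|g_n\|\leq\max_{j<n}\|g_j\|$. Hence the $g_n$ are uniformly bounded on every compact set. As $g_n(z)=2^{-n}g_n(2\cdot z)$, the series $\sum g_n$ converges locally uniformly on all of $\C^k$.

Finally, let $P$ be a polynomial on $\Mat_m$ which vanishes on $G$. For every $n$, the function $P(g)$ agrees with $P(g^{(n)})=0$ in weights at most $n$, so $P(g)=0$. Thus $g$ takes values in $G$, and $g\ast B=C$ by \eqref{gauge}.
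\end{proof}

\subsection*{The equivalence of classical groupoids}

\emph{Essential surjectivity.} Let $\omega\in M(A)$ be flat. After a constant gauge transformation, its residue is $A$. By Lemma \ref{normal}, after a further gauge transformation, $\iota_E\omega=S+N$ with $N\in L_0^0$ and $N(0)=N_0$. Put $w=\omega-\alpha_0S\in L^1$, so that $\iota_Ew=N$ and $F_S(w)=0$. Contracting with $E$ gives
\[
0=\iota_EF_S(w)=L_S(w)+[N,w]-\delta_SN.
\]
Since $\delta_SN\in L_0$, Lemma \ref{key}(a) shows that $w\in L_0$. Its residue is $N_0$. Hence $w$ is a Maurer--Cartan element in $W(A)$, and $\omega=q(w)$.

\medskip\noindent
\emph{Full faithfulness.} The functor is faithful because $\Aut(S)$ is a subgroup of $\GG$. Suppose that $g\ast q(w)=q(w')$, with $w,w'\in W(A)$ and $g\in\GG$. The functions $N=\iota_Ew$ and $N'=\iota_Ew'$ lie in $L_0^0$ and are nilpotent at the origin. Contracting with $E$ gives $g\ast(S+N)=S+N'$, which by \eqref{gauge} reads
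\[
L_S(g)+N'g-gN=0.
\]
Lemma \ref{key}(a) shows that $g\in\Lt_0$. Hence $g\in\Aut(S)$ by \eqref{aut}, and the functor is full.

\subsection*{The tangent complexes}

Let $w\in W(A)$ satisfy $F_S(w)=0$. Put $N=\iota_Ew$ and $R=\res(q(w))=S+N(0)$. The tangent complexes $\mathbb{T}_w\subseteq L_0$ and $\mathbb{T}_{q(w)}\subseteq L$ both have differential $\delta_{S,w}$, and $dq_w$ is the inclusion. They differ from $L_0$ and $L$ only in the $1$-forms, where they are given by
\[
T_wW(A)=\{v\in L_0^1\mid\res(v)\in[N(0),\g_S]\},\qquad
T_{q(w)}M(A)=\{v\in L^1\mid\res(v)\in[R,\g]\}.
\]
The operator $\ad_{N(0)}$ is nilpotent and commutes with $\ad_S$. So $\ad_R$ preserves both summands of $\g=\g_S\oplus[S,\g]$ and is invertible on the second, whence
\[
[R,\g]=[N(0),\g_S]\oplus[S,\g].
\]
By \eqref{res}, the residue sends $L_0^1$ to $\g_S$ and $L_*^1$ to $[S,\g]$. Therefore $T_{q(w)}M(A)=T_wW(A)\oplus L^1_*$, and
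\[
\mathbb{T}_{q(w)}=\mathbb{T}_w\oplus L_*.
\]
This is a direct sum of complexes, because $L_S(w)=0$ implies that $\delta_{S,w}$ commutes with $L_S$.

It remains to see that $L_*$ is acyclic. It is preserved by $\iota_E$, and
\[
[\iota_E,\delta_{S,w}]=L_S+\ad_N.
\]
The left side is a null-homotopic chain map of $L_*$, and the right side is bijective on $L_*$ by Lemma \ref{key}(b). The induced map on cohomology is thus both zero and bijective, so the cohomology vanishes. Hence $dq_w$ is a quasi-isomorphism, and Theorem \ref{main} is proved. \qed

\end{document}
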